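# Hiding disorder from light: Ballistic propagation of photons along an imperfect synthetic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating a multimode resonator near multiples of its free spectral range turns its modes into the sites of a lattice. Errors in the mode frequencies and couplings scatter photons on this lattice, and random errors of relative size $\epsilon$ end ballistic propagation after roughly $\epsilon^{-2}$ sites. We prove that a change of modulation waveform alone extends this range beyond every power of $1/\epsilon$. We construct a periodic waveform of bounded amplitude, containing $O(\ln^3(1/\epsilon))$ tones, that preserves quasimomentum and group velocity to any fixed tolerance over $\exp[c\ln^2(1/\epsilon)]$ sites. The waveform acts identically on all sites and is chosen without knowledge of the errors. The guarantee covers every error pattern, every input state and any chosen dispersive band of finite range. Light cones, directional wavepackets and their reversal therefore persist far beyond the Anderson localization length of the steadily modulated lattice. The result is theoretical and asymptotic. It reduces the propagation speed, and it does not correct photon loss or defects stronger than the modulation.

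## I. Introduction

No resonator has perfectly even modes. When the modes serve as the sites of a synthetic lattice [1,2], each frequency error becomes a scattering potential. Such lattices have been built in optical rings [3,4] and superconducting circuits [5–8], where one control line sets the hopping everywhere at once. Lee *et al.* [5] used a flux-modulated transmission line to observe light cones, directional wavepackets and Bloch oscillations of microwave photons, and Xie *et al.* [8] recently reached the single-photon regime. The single line also has a drawback: it has no direct means of repairing an individual site. In Ref. [5], defective modes confined the useful dynamics to twelve sites, and on-site disorder degraded the reversal of propagation. Even weak disorder eventually localizes a particle in one dimension [9,10].

Existing remedies need additional resources or address a different problem. Known disorder can be undone by drives tailored to individual sites or bonds [11,12], and a known barrier can be made transparent by a tuned ac field [13]. Topological pumps and helical channels require control of sublattices or internal states [14,15], while non-Hermitian schemes require gain or loss [16]. A sawtooth band has no backward wave, but needs hopping of infinite range [17]. Slow or multi-frequency driving can increase the localization length by opening more scattering channels [18,19], which does not keep the motion ballistic. For lossless, finite-range, translation-invariant control of an arbitrary band, we know of no scheme whose ballistic range has been shown to exceed every power of the inverse disorder.

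We give such a scheme for the tight-binding model of Ref. [5]. All Hamiltonians that the flux line generates on a perfect lattice commute. Strong auxiliary pulses can therefore be inserted without altering the intended dynamics, provided that they sum to zero. We arrange these pulses so that disorder, at low orders of perturbation theory, can change the quasimomentum only slightly. Conservation of quasi-energy then prevents the small changes from accumulating. The pulse design builds on Eulerian decoupling and concatenated dynamically corrected gates [20–22], as discussed in Appendix A.

## II. Tight-binding model with imperfect sites

### A. Expression for the Hamiltonian

Let $\Omega$ be the free spectral range. In the rotating-wave approximation of Ref. [5], a tone at $r\Omega$ couples modes $m$ and $m+r$ in proportion to its complex amplitude and to the zero-point phases of the two modes. We take the lattice to be infinite and absorb the alternating sign of the zero-point phases into the quasimomentum $k$. The site amplitudes obey $i\dot\beta=H(t)\beta$, with

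$$
H(t)=\Phi\,h(k,t)\,\Phi+W,\qquad h(k,t)=\sum_{|r|\le R}J_r(t)e^{irk},\qquad J_{-r}=J_r^* . \tag{1}
$$

Functions of $k$ are understood as operators, so that $(h\beta)_m=\sum_rJ_r\beta_{m+r}$. The matrix $W=\mathrm{diag}(\Delta_n)$ holds the frequency errors, and $\Phi=\mathrm{diag}(1+\xi_n)$ holds the relative zero-point phases.

The control resources are the number of tones $R$ and the peak amplitude $V$, defined by $|h(k,t)|\le V$. The hopping rate of 1.25 MHz in Ref. [5] corresponds to $V/2\pi=2.5$ MHz. About the errors we assume only that they are real, static and satisfy

$$
|\Delta_n|\le\epsilon V,\qquad |\xi_n|\le\epsilon\qquad\text{for all }n. \tag{2}
$$

Uniform loss multiplies all amplitudes by a common factor and is omitted. Since the dynamics are linear, the same propagator describes coherent states and single photons. We write $\hat n$ for the site index, a prime for $\partial_k$, and $\|\cdot\|$ for the operator norm.

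### B. Limits of steady modulation

No time-independent band is protected, however many tones it uses. By continuity there is a $k_0$ with $h(k_0)=h(k_0+\pi)$. Take $\Phi=1$ and $\Delta_n=\epsilon V(-1)^n$. This potential couples $k$ only to $k+\pi$, and at $k_0$ it exchanges the two completely in a time $\pi/(2\epsilon V)$.

Random errors act more slowly. For independent $\Delta_n$ of variance $\sigma^2$, the golden-rule rate of scattering into a backward wave $k_1$ is $\sigma^2/|h'(k_1)|$. Bernstein's inequality, $|h'|\le RV$, makes this rate at least $\sigma^2/(RV)$. For $h=2J\cos k$, the corresponding weak-disorder localization length is $8J^2\sin^2k/\sigma^2$ [10]. These standard estimates put the ballistic range at order $\epsilon^{-2}$, up to factors of $R$. We use them only for comparison.

### C. Protected propagation

Let the desired evolution in one modulation period be $e^{-i\theta(k)}$. The choice $\theta=\cos k$ gives the nearest-neighbor lattice. On a perfect lattice, $N$ periods leave $k$ unchanged and displace the photon by $N\theta'(k)$.

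**Theorem.** *Fix a nonconstant real trigonometric polynomial $\theta$ with $|\theta|\le1$, and a tolerance $\rho\in(0,1)$. There is a constant $C>1$, depending only on $\theta$ and $\rho$, with the following property. For every integer $p\ge1$ and every $0<\epsilon\le C^{-p}$, there is a $T$-periodic, piecewise constant modulation with*

$$
|h|\le V,\qquad T\le C^p/V,\qquad R\le Cp^2\ln(1/\epsilon),\qquad \int_0^Th\,dt=\theta(k). \tag{3}
$$

*For all $W$ and $\Phi$ obeying Eq. (2), and all integers $0\le N\le(C^p\epsilon)^{-p}$, its one-period propagator $U$ satisfies*

$$
\|U^{-N}e^{ik}U^N-e^{ik}\|\le\rho,\qquad \|U^{-N}\theta'U^N-\theta'\|\le\rho, \tag{4}
$$

$$
\|U^{-N}\hat nU^N-\hat n-N\theta'\|\le\rho N . \tag{5}
$$

At fixed $p$, the period is bounded independently of $\epsilon$ and the ballistic range grows as $\epsilon^{-p}$. Alternatively, fix $\alpha\in(0,\tfrac12]$ and take $p=\lfloor\alpha\ln(1/\epsilon)/\ln C\rfloor$. For small $\epsilon$ this gives $T\le\epsilon^{-\alpha}/V$ and $R=O(\ln^3(1/\epsilon))$, and Eqs. (4) and (5) hold for all

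$$
N\le\exp\!\left[\frac{\alpha\ln^2(1/\epsilon)}{4\ln C}\right]. \tag{6}
$$

**Table I. Lifetime of the quasimomentum,** in units of $1/V$.

| Modulation | Errors | Lifetime | Basis |
|---|---|---|---|
| Steady, any $R$ | worst case | $\le\pi/(2\epsilon)$ | exact |
| Steady, $R$ tones | random | $\lesssim R\,\epsilon^{-2}$ | golden rule |
| This work, fixed $p$ | any | $\ge c_p\,\epsilon^{-p}$ | Theorem |
| This work, $p\propto\ln(1/\epsilon)$ | any | $\ge\exp[c\ln^2(1/\epsilon)]$ | Theorem |

## III. Cancelling large momentum transfers

### A. A single-tone echo

A first-order calculation illustrates the mechanism, although the proof does not depend on it. Add an oscillating quadrature to the nearest-neighbor tone,

$$
h=2J\cos k+b\nu\cos(\nu t)\sin k .
$$

In the interaction picture, a defect of size $\Delta$ at $n=0$ couples $k$ to $k_1$ with matrix element

$$
\frac{\Delta}{2\pi}\exp\!\big[2iJ(\cos k_1-\cos k)t+ib(\sin k_1-\sin k)\sin\nu t\big].
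$$

For $\nu>2J(1+|\cos k|)$, only the zeroth sideband is resonant. To first order in $\Delta$, the reflection amplitude is then

$$
|A_r|=\frac{|\Delta\,\mathcal J_0(2b\sin k)|}{2J|\sin k|}, \tag{7}
$$

where $\mathcal J_0$ is a Bessel function. At band center it vanishes for $b\approx1.20$, an instance of coherent destruction of tunneling [23,24]. With $\nu=2.5J$, the peak amplitude of Ref. [5] allows $J/2\pi\approx0.69$ MHz.

This echo leaves second-order paths, in which the photon reverses by way of an intermediate momentum. To control paths of every order, we need a filter that acts on all distant pairs of momenta.

### B. Staircase pulses

We call an operator $Z$ **$r$-banded** if $1_AZ1_B=0$ whenever the sets of momenta $A$ and $B$ are at distance at least $r$ on the Brillouin circle. Here $1_A$ is the projector onto $A$. The $r$-banded operators form a linear space that is closed under adjoints and under

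$$
X_\psi Z\equiv e^{i\psi(k)}Ze^{-i\psi(k)}
$$

for any real function $\psi$. The product of an $r$-banded and an $s$-banded operator is $(r+s)$-banded.

Choose an integer $m\ge5$ and put $M=m(m+1)$. Divide the Brillouin circle into $4m$ equal half-open cells, with cell $i$ centered at $i\pi/(2m)$. For $a=0,1,2,3$, define the staircase

$$
\sigma_a(k)=\frac{2\pi j}{M}\quad\text{for}\quad \frac{(4j+a)\pi}{2m}\le k<\frac{(4j+4+a)\pi}{2m},\qquad j=0,\dots,m-1 .
$$

Its values lie in $[0,1)$, and it jumps only in cells $i\equiv a\pmod 4$.

The applied pulse uses a smoothed version $\tilde\gamma_a$ containing $R$ tones (Appendix B). For the analysis we use a *nominal* phase $\gamma_a$, equal to $\tilde\gamma_a$ in the cells where $\sigma_a$ jumps and equal to $\sigma_a$ elsewhere. The difference $\tilde\gamma_a-\gamma_a$ is counted as one more pulse error.

Write $X_a=X_{\gamma_a}$ and introduce two polynomials,

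$$
S(x)=\sum_{s=0}^{M-1}x^s,\qquad q(x)=\sum_{i=0}^{m}x^{mi}-\sum_{i=0}^{m-1}x^{(m+1)i}. \tag{8}
$$

The polynomial $q$ has degree less than $M$ and coefficients in $\{0,\pm1\}$, with $q(0)=0$ and $q(1)=1$.

**Lemma 1.** *Let $P=S$ or $P=q$, and let $I\subset\{0,1,2,3\}$ have at least three elements. For every bounded $Z$, the operator $\prod_{a\in I}P(X_a)Z$ is $(5/m)$-banded.*

*Proof.* Consider the block between cells $i$ and $i'$ whose cyclic index distance is at least 3. Some $a\in I$ differs from both $i$ and $i'$ modulo 4. The two cells then lie on different flat steps of $\gamma_a$, so $X_a$ multiplies the block by $x=e^{2\pi ij/M}$ with $0<|j|<m$. Now $x^M=1$, while none of $x$, $x^m$ and $x^{m+1}$ equals 1. All three geometric sums in Eq. (8) vanish, and so does the block. The remaining blocks connect momenta less than $3\pi/(2m)<5/m$ apart. ∎

Four staircases are used because two of them may jump in the cells under consideration, and a third may be the pulse whose error is being filtered.

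### C. Composite pulses

An elementary pulse lasts a time $1/V$ and has $h=\pm V\theta$ or $h=\pm V\tilde\gamma_a$. The disorder acts throughout, so the auxiliary pulses are as imperfect as the propagation that they protect. We correct all of them together, one order at a time.

At each order, the sequence follows a path through a two-layer graph. Moves within a layer apply staircase pulses, and moves between layers apply the target pulse or its negative. The polynomials $S$ and $q$ set the multiplicities of the moves. Because $q(1)=1$, the net effect is exactly one target pulse. Because of Lemma 1, its large momentum transfers cancel, apart from a change of basis that is the same for every target. Appendix C proves the following.

**Lemma 2.** *Fix $d\in(0,1]$ and $p\ge1$. Put $C_1=24(12e/d)^{16}$, and suppose $\eta\equiv C_1^p\epsilon\le\frac12$. There is a sequence of at most $C_1^p$ elementary pulses, independent of $W$ and $\Phi$, with $\int h\,dt=\theta$ and with the following property. For all errors obeying Eq. (2), there is a unitary $D$ with $\|D-1\|\le\eta$ such that*

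$$
\tilde U\equiv DUD^{-1}=e^{-i\theta}\Big(1+\sum_{j\ge1}E_j\Big),\qquad\|E_j\|\le\eta^j, \tag{9}
$$

*where $E_j$ is $(jd/p)$-banded for $1\le j\le p$.*

The unitary $D$ depends on the disorder. It enters only the analysis and is never applied to the device.

## IV. Dynamics of wavepackets

### A. Conserved quasimomentum

According to Eq. (9), disorder must act about $p$ times to shift the momentum by $d$. Small shifts could still add up over many periods, but quasi-energy conservation prevents this. A state of given quasi-energy is concentrated near the finitely many momenta at which $e^{-i\theta(k)}$ takes the corresponding value. To pass between two separated groups of such momenta, it must tunnel through a nonresonant interval.

Let $R_0$ be the degree of $\theta$. Appendix D makes the argument quantitative.

**Lemma 3.** *Suppose $12R_0d\le1$. There are constants $\chi\ge1$ and $C_3$, depending only on $\theta$ and $d$, such that the conclusion of Lemma 2 implies, for every $N\ge0$,*

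$$
\|U^{-N}e^{ik}U^N-e^{ik}\|\le24R_0d+C_3\,\eta\,\big[1+N(\chi\eta)^p\big]. \tag{10}
$$

The displacement in each period is close to $\theta'(k)$, so conservation of momentum gives ballistic motion. Appendix E completes the proof of the theorem in this way.

### B. Light cones, directional propagation and reversal

Equation (5) is an operator bound and applies to every initial state. We give three consequences for $N$ in the stated range.

*Light cone.* Take $\theta=\cos k$ and excite site 0. After $N$ periods, the root-mean-square displacement divided by $N$ is within $\rho$ of $1/\sqrt2$. More generally, for any input, the characteristic function $\langle e^{is\hat n/N}\rangle$ differs from its disorder-free value by at most $\rho|s|$. This follows from Eq. (5) and the inequality $\|e^{iA}-e^{iB}\|\le\|A-B\|$ for self-adjoint $A$ and $B$.

*Directional propagation.* Let a normalized wavepacket $\psi$ satisfy $\|(\theta'-v)\psi\|\le\rho$ and $\|\hat n\psi\|\le\rho N$. Then $\|(\hat n-vN)U^N\psi\|\le3\rho N$. The probability of finding the photon more than $xN$ sites from $vN$ is at most $9\rho^2/x^2$.

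*Reversal.* Apply the waveform for $\theta$ during $N$ periods, and then the waveform for $-\theta$ during $N$ periods. By Eq. (5), the total displacement is $N\theta'-NU^{-N}\theta'U^N$, up to an error of norm $2\rho N$. By Eq. (4), its norm is at most $3\rho N$. The light cone thus contracts to a small fraction of its maximum width. This extends the reversal protocol of Refs. [5,25] to disordered lattices, at the level of the intensity profile.

## V. Discussion

We have shown that the $\epsilon^{-2}$ ballistic range of a synthetic frequency lattice is a property of steady modulation. With the same control line and peak amplitude, a time-dependent waveform extends the range beyond every power of $1/\epsilon$. It needs only polylogarithmically many tones, and it tolerates errors in both the frequencies and the couplings.

The result has several limits.

- **Constants.** They are very large, and we have not optimized them. The full construction offers no advantage at the parameters of existing devices. The echo of Eq. (7) is the part accessible to a near-term test. We report no experiment or simulation.
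- **Speed.** The group velocity is $\theta'/T$, and the period grows with $p$. Reaching the range of Eq. (6) requires a correspondingly long photon lifetime and enough modes satisfying Eq. (2).
- **Errors not covered.** These include nonuniform loss, corrections to the rotating-wave approximation, and barrier sites with detunings comparable to $V$.
- **Quantities not protected.** We control momentum and the position distribution on the ballistic scale. We do not control the phase or fine shape of a wavepacket, and we do not treat Bloch oscillations.

Two questions follow. We do not know whether the $\ln^2(1/\epsilon)$ in Eq. (6) is optimal. It would also be useful to find short sequences of order two or three, which would already match or exceed the scaling of the Anderson length for every bounded error pattern.

## Appendix A: Related work in dynamical decoupling

Viola and Knill [20] introduced Eulerian cycles to average out the errors of finite-amplitude pulses. Khodjasteh and Viola [21] extended the method to gates, and Khodjasteh, Lidar and Viola [22] concatenated it to arbitrary order. We take both the Eulerian averaging and the recursion from these works. The tradeoff behind Eq. (6), between exponential sequence length and increasing order, also appears in Ref. [22].

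Those constructions treat finite-dimensional systems with universal control. Reference [22] reweights errors by stretching pulses in time, which does not reweight the error from $\Phi$, since that error is proportional to the control. Our controls all commute and cannot remove the disorder, so we remove only its large momentum transfers. We also replace stretching by the integer filter $q$, and we correct pulses only up to a common change of basis. Reference [21] rules out correcting gates without information on how their errors arise; the freedom to change basis places our task outside that result.

Averaging to correct an approximate group representation goes back to Kazhdan [26], and approximate conservation laws in a dressed basis are familiar from prethermal Floquet theory [27]. Appendix D iterates a Davis–Kahan estimate [28], in the spirit of Combes and Thomas [29].

## Appendix B: Bandwidth and error of the elementary pulses

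Let $\tilde\gamma_a$ be the convolution of $\sigma_a$ with the probability density proportional to $\cos^{2R}(k/2)$. It is a trigonometric polynomial of degree at most $R$, with values in $[0,1)$.

The mean of $\cos^{2R}(k/2)$ is $4^{-R}\binom{2R}{R}\ge(2R+1)^{-1}$, and $\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$. The density therefore has mass at most $(2R+1)e^{-Rx^2/4}$ outside $|k|<x$. Every point in a cell without a jump is at least $\pi/(4m)$ from the jumps, so

$$
\|\tilde\gamma_a-\gamma_a\|\le(2R+1)e^{-R/(7m^2)} . \tag{B1}
$$

Appendix C uses only $m\le6p/d$. We choose $R\ge R_0$ so that the right side of Eq. (B1) is at most $\epsilon$ for all these $m$. When $\epsilon\le e^{-p}$, this can be done with

$$
R\le C_2\,p^2\ln(1/\epsilon), \tag{B2}
$$

where $C_2$ depends only on $\theta$ and $d$.

For $\epsilon\le1$, Eq. (2) gives

$$
\|H-h\|\le(2\epsilon+\epsilon^2)V+\epsilon V\le4\epsilon V. \tag{B3}
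$$

Label an elementary pulse by a letter $g$, with nominal phase $\varphi_g=\pm\theta$ or $\pm\gamma_a$. By Duhamel's formula and Eq. (B1), its propagator is within $5\epsilon$ of $e^{-i\varphi_g}$. Since $|e^{-ix}-1|\ge2|x|/\pi$ for $|x|\le\pi$, we may write

$$
U_g=e^{-i\varphi_g}e^{-iK_g},\qquad K_g=K_g^\dagger,\qquad\|K_g\|\le8\epsilon . \tag{B4}
$$

The operator $K_g$ is the same each time the pulse is used. No other property of it is needed in Appendix C. In particular, we assume no relation between the errors of opposite pulses.

## Appendix C: Construction of the composite pulses

Put $\delta=d/p$. For $\ell=1,\dots,p$, use the staircases with

$$
m_\ell=\lceil5/(\ell\delta)\rceil,\qquad\text{so that}\qquad 5\le m_\ell\le6/(\ell\delta).
$$

The alphabet consists of the pulses $\pm\theta$ and the staircase pulses of both signs for all $\ell$. We write $\bar g$ for the letter opposite to $g$. A word has *net content* $g$ if only $g$ remains after opposite letters are cancelled, regardless of order.

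Replace $K_g$ by $\lambda K_g$ in Eq. (B4), where $\lambda$ is a bookkeeping parameter. Denote the resulting propagator of a word $w$ by $U[w]$.

**Induction hypothesis at level $\ell$.** For every letter $g$ there is a word $w_\ell(g)$ with net content $g$ and with length $\Lambda_\ell$ independent of $g$. There is also a single operator $D_\ell(\lambda)$, entire in $\lambda$ and unitary for real $\lambda$, such that

$$
D_\ell\,U[w_\ell(g)]\,D_\ell^{-1}=e^{-i\varphi_g}\Big(1+\sum_{j\ge1}\lambda^jE_j(g)\Big). \tag{C1}
$$

The coefficient $E_j(g)$ is $j\delta$-banded for $j\le\ell$. With $\eta_\ell=8\cdot3^\ell\Lambda_\ell\epsilon$, we have $\|E_j(g)\|\le\eta_\ell^j$ for all $j$, and $\|D_\ell(1)-1\|\le\eta_\ell$.

At level 0 we take $w_0(g)=g$ and $D_0=1$. We now pass from level $\ell-1$ to level $\ell$. Until the change of basis in step 3, $E_j(g)$ refers to level $\ell-1$, and $m=m_\ell$.

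### 1. The word

Consider the grid $\{0,\dots,M-1\}^4$, which has $G=M^4$ vertices. A directed edge $e$ that changes $s_a$ by $\pm1$ carries the letter $g(e)$ with nominal phase $\pm\gamma_a$. Its starting vertex is $s(e)$.

Define integers $q_s$ by $\prod_aq(x_a)=\sum_sq_sx^s$. They lie in $\{0,\pm1\}$, with $q_0=0$ and $\sum_sq_s=1$. For each $s$ with $q_s\ne0$, fix a self-avoiding grid path between 0 and $s$. Orient it toward $s$ if $q_s=1$, and toward 0 if $q_s=-1$. Let $f(e)$ count the oriented paths that use $e$. Then $0\le f(e)\le G-1$, and the net inflow of $f$ at $s$ is $q_s-\delta_{s,0}$.

For a target letter $g$, form a directed multigraph on two copies of the grid, with vertices $(s,0)$ and $(s,1)$ and the following edges.

| Edge | Letter | Multiplicity |
|---|---|---|
| $e$ in layer 0 | $g(e)$ | $G+f(e)$ |
| $e$ in layer 1 | $g(e)$ | $G-f(e)$ |
| $(s,0)\to(s,1)$ | $g$ | $1+q_s$ |
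| $(s,1)\to(s,0)$ | $\bar g$ | $1$ |

This graph is connected. In-degree minus out-degree equals $-\delta_{s,0}$ at $(s,0)$ and $+\delta_{s,0}$ at $(s,1)$. By Euler's theorem, there is a trail from $(0,0)$ to $(0,1)$ that uses every edge exactly once.

Read the letters along this trail and replace each by its level-$(\ell-1)$ word. The result is $w_\ell(g)$, and its net content is $g$. The length $L_\ell$ of the trail does not depend on $g$, and

$$
L_\ell\le16G^2+2G+1\le17M^8\le(2m_\ell)^{16}. \tag{C2}
$$

### 2. The leading error

In the basis set by $D_{\ell-1}$, move all nominal phases in the product to the left. The error series of each edge is then conjugated by the nominal phase accumulated before it. For an edge leaving $(s,\tau)$, this conjugation is $X^sX_g^\tau$, where $X^s=\prod_aX_a^{s_a}$ and $X_g=X_{\varphi_g}$.

Products of coefficients of order below $\ell$, with total order $j$, are $j\delta$-banded. The new coefficients of order below $\ell$ therefore remain banded as required. Modulo $\ell\delta$-banded operators, the new coefficient of order $\ell$ is the sum of the conjugated $E_\ell$ over the edges.

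Unitarity gives $E_\ell+E_\ell^\dagger=-\sum_{0<j<\ell}E_j^\dagger E_{\ell-j}$, which is $\ell\delta$-banded. We may thus replace $E_\ell(g)$ by its anti-Hermitian part $Z_g$. Summing over the edges gives

$$
\begin{aligned}
&\Big[\prod_aS(X_a)+\prod_aq(X_a)\Big]Z_g+X_g\prod_aS(X_a)\,Z_{\bar g}\\
&\qquad+\,G\,(1+X_g)\sum_eX^{s(e)}Z_{g(e)}+(1-X_g)Y,
\end{aligned} \tag{C3}
$$

where

$$
Y=\sum_ef(e)\,X^{s(e)}Z_{g(e)} .
$$

Since $5/m_\ell\le\ell\delta$, Lemma 1 shows that the first line of Eq. (C3) is $\ell\delta$-banded. In the next term, the edges carrying a given letter $\pm\gamma_a$ run over all values of the other three coordinates. Their sum contains the factor $\prod_{b\ne a}S(X_b)$, so it is $\ell\delta$-banded too. Only $(1-X_g)Y$ remains.

### 3. The change of basis

The operator $Y$ is anti-Hermitian and independent of $g$. Set $D_\ell=e^{\lambda^\ell Y}D_{\ell-1}$. For any error series $E$,

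$$
e^{\lambda^\ell Y}e^{-i\varphi_g}E\,e^{-\lambda^\ell Y}=e^{-i\varphi_g}\,e^{\lambda^\ell X_gY}E\,e^{-\lambda^\ell Y}.
$$

This leaves the lower orders unchanged and adds $(X_g-1)Y$ at order $\ell$. The remaining term of Eq. (C3) is cancelled for every letter at once.

### 4. Norm bounds

Say that a series with constant term 1 has *size* $u$ if its $j$th coefficient has norm at most $u^j$. A product of $L$ series of size $u$ has size $Lu$, because $\binom{j+L-1}{j}\le L^j$.

The product along the trail thus has size $L_\ell\eta_{\ell-1}$. Also $\|Y\|\le L_\ell\eta_{\ell-1}^\ell$, so each of the two exponentials in step 3 has size $L_\ell\eta_{\ell-1}$. The new series has size $3L_\ell\eta_{\ell-1}=\eta_\ell$, with $\Lambda_\ell=L_\ell\Lambda_{\ell-1}$.

By Eq. (C2) and $p^p/p!\le e^p$,

$$
\Lambda_p\le\prod_{\ell=1}^p\Big(\frac{12p}{d\ell}\Big)^{16}\le\Big(\frac{12e}{d}\Big)^{16p}.
$$

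The same bound holds for every $\Lambda_\ell$, so $\eta_\ell\le C_1^p\epsilon=\eta\le\frac12$ at all levels. Hence

$$
\|D_\ell(1)-1\|\le\eta_{\ell-1}+\|Y\|\le\eta_\ell,
$$

which closes the induction.

Finally, set $\lambda=1$ and take the level-$p$ word for the letter $\theta$. Opposite staircase pulses occur equally often in it, so $\int h\,dt=\theta$ exactly. This proves Lemma 2. ∎

## Appendix D: An almost-conserved quasimomentum

Write $U_0=e^{-i\theta}$ and $\delta=d/p$. Equation (9) gives $\|\tilde U-U_0\|\le2\eta$.

### 1. Quasi-energy windows

For $z$ on the unit circle, let $\mathcal L_z=\{k:e^{-i\theta(k)}=z\}$. This set has at most $2R_0$ points, because $\theta$ is nonconstant and $|\theta|<\pi$. We take the distance to an empty set to be infinite. By compactness, there is a $\mu_z\in(0,1]$ such that

$$
|e^{-i\theta(k)}-z|\ge2\mu_z\quad\text{whenever}\quad\mathrm{dist}(k,\mathcal L_z)\ge d . \tag{D1}
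$$

Cover the unit circle by finitely many open discs $|\zeta-z|<\mu_z$, say $n_F$ of them. Choose smooth real functions $F_z$ on the circle, supported in these discs, with $\sum_zF_z^2=1$. Put $\chi=4/\min_z\mu_z$. All these choices depend only on $\theta$ and $d$.

### 2. Decay away from resonance

Fix one disc, and let $\Pi$ be the spectral projector of $\tilde U$ onto it. For $0\le j\le p$, define

$$
A_j=\{k:\mathrm{dist}(k,\mathcal L_z)\ge d+j\delta\},\qquad x_j=\|1_{A_j}\Pi\| .
$$

We use the identity

$$
(U_0-z)1_{A_j}\Pi=1_{A_j}(U_0-\tilde U)\Pi+1_{A_j}\Pi(\tilde U-z)\Pi .
$$

By Eq. (D1), the left side has norm at least $2\mu_zx_j$. The last term has norm at most $\mu_zx_j$. For $i\le j$, bandedness gives $1_{A_j}E_i=1_{A_j}E_i1_{A_{j-i}}$. Therefore

$$
\mu_zx_j\le\sum_{i=1}^j\eta^ix_{j-i}+2\eta^{j+1}.
$$

We claim that

$$
x_j\le(\chi\eta)^{j+1}. \tag{D2}
$$

This holds for $j=0$. If it holds below $j$, the preceding inequality gives

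$$
\mu_zx_j\le\eta^{j+1}(\chi+\dots+\chi^j+2)\le4\chi^j\eta^{j+1},
$$

where we used $\chi\ge4$. Since $4/\mu_z\le\chi$, Eq. (D2) follows.

### 3. Separated momenta do not mix

Each connected component of $\{k:\mathrm{dist}(k,\mathcal L_z)<3d\}$ is an arc of length at most $12R_0d$. On each component, let $u_z(k)$ be constant and equal to the value of $e^{ik}$ at one of its points. Set $u_z=0$ elsewhere.

Let $B$ be the complement of $A_p$, on which $\mathrm{dist}(k,\mathcal L_z)<2d$. Portions of $B$ in different components are at least $d$ apart. Each $E_j$ with $j\le p$ is $d$-banded, so $1_B[E_j,u_z]1_B=0$. It follows that

$$
\|1_B[\tilde U,u_z]1_B\|\le4\eta^{p+1},\qquad\|[\tilde U,u_z]\|\le4\eta\le2 .
$$

Inserting $1=1_B+1_{A_p}$ on both sides of the commutator and using Eq. (D2),

$$
\|\Pi[\tilde U,u_z]\Pi\|\le4\eta^{p+1}+4x_p\le8(\chi\eta)^{p+1}. \tag{D3}
$$

### 4. Combining the windows

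Define

$$
Q=\sum_zF_z(\tilde U)\,u_z\,F_z(\tilde U).
$$

Equation (D3) gives $\|[\tilde U,Q]\|\le8n_F(\chi\eta)^{p+1}$.

If $\tilde U$ is replaced by $U_0$, then $Q$ becomes the function $\sum_zF_z(e^{-i\theta})^2u_z$. Wherever $F_z(e^{-i\theta(k)})\ne0$, Eq. (D1) places $k$ within $d$ of $\mathcal L_z$. This function therefore differs from $e^{ik}$ by at most $12R_0d$.

Expanding $F_z$ in a Fourier series gives

$$
\|F_z(\tilde U)-F_z(U_0)\|\le2\eta\sum_l|l|\,|\hat F_z(l)| .
$$

Thus $\|Q-e^{ik}\|\le12R_0d+C'\eta$, where $C'$ depends only on $\theta$ and $d$. Telescoping over $N$ periods,

$$
\|\tilde U^{-N}e^{ik}\tilde U^N-e^{ik}\|\le24R_0d+2C'\eta+8n_FN(\chi\eta)^{p+1}.
$$

Returning to $U=D^{-1}\tilde UD$ adds at most $4\eta$. This proves Lemma 3. ∎

## Appendix E: Displacement and choice of constants

Write $\theta=\sum_r\theta_re^{irk}$, and set

$$
A=1+\sum_rr^2|\theta_r|,\qquad d=\frac{\rho}{96R_0A}.
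$$

This fixes $C_1$, $C_2$, $C_3$ and $\chi$. Take $C\ge\max(2\chi C_1,C_2)$ and $\epsilon\le C^{-p}$. Then $\eta\le C_1/C\le\frac12$, and Lemma 2 and Eq. (B2) give Eq. (3).

For $N\le(C^p\epsilon)^{-p}$ we have $N(\chi\eta)^p\le1$. Equation (10) then gives

$$
\|U^{-N}e^{ik}U^N-e^{ik}\|\le\frac{\rho}{4A}+\frac{2C_3C_1}{C}\le\frac{\rho}{2A},
$$

once $C$ is large enough. The corresponding error for $e^{irk}$ is at most $|r|$ times as large. Hence

$$
\|U^{-N}\theta'U^N-\theta'\|\le\rho/2, \tag{E1}
$$

and Eq. (4) follows.

Since $W$ and $\Phi$ commute with $\hat n$, the velocity operator is $i[H,\hat n]=\Phi h'\Phi$. It is bounded, so the evolution $U(t)$ preserves the domain of $\hat n$, and

$$
U^{-1}\hat nU-\hat n=\int_0^TU(t)^\dagger\,\Phi h'(k,t)\Phi\,U(t)\,dt .
$$

Bernstein's inequality gives $\|h'\|\le RV$, and so $\|\Phi h'\Phi-h'\|\le3\epsilon RV$. By Eq. (B3), $U(t)$ is within $4\epsilon VT$ of the disorder-free propagator, which commutes with $h'$. Using $\int_0^Th'\,dt=\theta'$ and $VT\ge1$, we obtain

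$$
\|U^{-1}\hat nU-\hat n-\theta'\|\le11\,\epsilon R\,(VT)^2 . \tag{E2}
$$

Now $VT\le C_1^p$ and $\epsilon\ln(1/\epsilon)\le2\sqrt\epsilon\le2C^{-p/2}$. With Eq. (B2), the right side of Eq. (E2) is at most $22C_2p^2(C_1^2/\sqrt C)^p$. For sufficiently large $C$, this is at most $\rho/2$ for every $p\ge1$.

Finally,

$$
U^{-N}\hat nU^N-\hat n-N\theta'=\sum_{j=0}^{N-1}\Big[U^{-j}\big(U^{-1}\hat nU-\hat n-\theta'\big)U^j+\big(U^{-j}\theta'U^j-\theta'\big)\Big].
$$

Equations (E1) and (E2) bound each summand by $\rho$. This proves Eq. (5) and completes the proof of the theorem. ∎
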